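\documentclass[10pt,twocolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PFA}{P_\mathrm{FA}}
\newcommand{\PM}{P_\mathrm{M}}

\begin{document}
\title{Opportunistic Detection Rules:\\ A Short Proof of the Asymptotic Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An opportunistic detection rule (ODR) tests two simple hypotheses with a limited number of samples, and may stop early only in favor of the alternative. Zhang, Moustakides and Poor determined the asymptotic tradeoff among its two error exponents and its normalized mean stopping time under the alternative. Their converse quotes the fixed-sample-size tradeoff and the capacity per unit cost of a channel with feedback. This paper gives a short, self-contained proof of their theorem that needs neither result. Every constraint in the converse comes from one change-of-measure inequality, and the only probabilistic tools are Markov's inequality and the weak law of large numbers. The sample space is arbitrary, and nothing is assumed beyond finiteness of the two divergences that appear in the statement.
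\end{abstract}

\section{Introduction}

A statistician watches independent and identically distributed (i.i.d.) samples $X_1,X_2,\ldots$ whose common density is either $p_0$ (hypothesis $\mathcal{H}_0$) or $p_1$ (hypothesis $\mathcal{H}_1$), and has a budget of $N$ samples. She may announce $\mathcal{H}_1$ at any time, but may announce $\mathcal{H}_0$ only after the whole budget is spent. Such a strategy is known as an opportunistic detection rule (ODR).

The model suits monitoring tasks, where an alarm is urgent and an all-clear is not. Its basic question is how much reliability an early alarm costs. For large $N$, the answer is the main theorem of Zhang, Moustakides and Poor \cite[Thm.~3]{zmp}, which we prove here by a simpler route. The ingredients come from fixed-sample-size (FSS) testing and from sequential testing, so we begin with their sources.

\subsection{Related Work}

\subsubsection{FSS Hypothesis Testing}

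The Stein-Chernoff Lemma \cite{chernoff56} gives the best exponent of one error probability when the other is held fixed. The tradeoff between the two exponents goes back to Hoeffding \cite{hoeffding}; see also Blahut \cite{blahut}. The lecture notes \cite{pw} derive it from large deviation estimates for the log-likelihood ratio.

We borrow three devices from this literature. Lemma~\ref{lem:com} below is the usual strong converse argument for the Stein-Chernoff Lemma (see \cite[Ch.~11]{pw}), applied to an initial fraction of the samples. Running a test on a third, exponentially tilted distribution is a classical way to bound both errors from below \cite{sgb,blahut}. The upper bounds on the errors are Chernoff's \cite{chernoff52}.

\subsubsection{Sequential Hypothesis Testing}

Lower bounds on mean stopping times begin with Wald \cite{wald}. They are commonly obtained from Wald's identity and data processing; see \cite{bals} for a recent account. We instead change measure at a deterministic time, as Lai and Robbins \cite{lr} did for bandits, and as Agrawal, Ram and Ramdas \cite[Sec.~3.1]{arr} do for power-one tests. Lalitha and Javidi \cite{lj} study two-phase tests under a different constraint, on the tail of the stopping time.

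The only earlier proof of the ODR theorem that we know is the original one. It bounds the false alarm exponent by building a feedback code from an ODR and invoking the converse for capacity per unit cost \cite{verdu,csiszar}. It quotes the FSS tradeoff for the remaining constraint. For achievability it introduces a two-stage rule, which we also use, and compares two parametrized regions. Wald's bound could replace the coding argument, but this would still leave the FSS tradeoff to be proved or quoted.

\subsection{Overview of Results}

The theorem belongs to \cite{zmp} and the tools are classical. Our contribution is an arrangement in which one lemma does the work of both quoted results.

\subsubsection{Converse}

An event that is not rare under a distribution $q$ cannot, under $p_j$, have an exponent larger than $D(q\|p_j)$ per sample used. Applied to the event of stopping early, this gives the delay constraint. Applied to the two possible decisions, it shows that each $q$ bounds at least one of the two error exponents. We then choose $q$ so that these two bounds are the same inequality. No optional stopping, large deviation theorem or convex duality is needed.

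\subsubsection{Achievability}

Three one-line estimates for the two-stage rule give the whole region, with no separate treatment of its corners.

Section~\ref{sec:main} states the theorem, illustrates it and proves it. The complete proof occupies Sections~\ref{sub:lemma} and~\ref{sub:proof}. Section~\ref{sec:conc} concludes.

\section{Asymptotic Analysis}
\label{sec:main}

Let $p_0,p_1$ be densities of distinct distributions on a measurable space. Write $P_j$ and $\E_j$ for probability and expectation under $\mathcal{H}_j$. The statement of the theorem presupposes that
\[
d_0=D(p_0\|p_1),\qquad d_1=D(p_1\|p_0)
\]
are finite. The two distributions are then mutually absolutely continuous, and $Y=\log(p_1/p_0)$ is integrable under both, with $\E_0Y=-d_0<0$ and $\E_1Y=d_1>0$. Put $S_n=\sum_{i=1}^nY(X_i)$.

\begin{defn}
An ODR with budget $N$ consists of a stopping time $\tau_N\le N$ and an event $B_N\supseteq\{\tau_N<N\}$ determined by $X_1,\ldots,X_N$. It announces $\mathcal{H}_1$ on $B_N$ and $\mathcal{H}_0$ otherwise. Its false alarm probability, miss probability and mean delay are
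\[
\PFA=P_0[B_N],\quad \PM=P_1[B_N^c],\quad T=\E_1[\tau_N].
\]
\end{defn}

A sequence of ODRs, one for each $N$, \emph{achieves} the tuple $(a,b,\eta)\in[0,\infty)^2\times[0,1]$ if
\begin{gather*}
\liminf_{N\to\infty}\frac{-\log \PFA}{N}\ge a,\qquad
\liminf_{N\to\infty}\frac{-\log \PM}{N}\ge b,\\
\limsup_{N\to\infty}\frac{T}{N}\le\eta .
\end{gather*}
Call the sequence \emph{degenerate} if $\PFA\to1$ or $\PM\to1$. The \emph{performance region} $\mathcal{R}$ is the closure of the set of tuples achieved by nondegenerate sequences.

The exclusion of degenerate sequences is tacit in \cite{zmp}. It is vacuous when $a,b>0$, and it is needed otherwise, because a rule that ignores the data can make either error probability zero. The discussion after the proof also determines the region without this exclusion.

Define
\begin{align*}
I_0(t)&=\sup_{\alpha>0}\bigl\{\alpha t-\log\E_0[e^{\alpha Y}]\bigr\},\\
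I_1(t)&=\sup_{\alpha<0}\bigl\{\alpha t-\log\E_1[e^{\alpha Y}]\bigr\},
\end{align*}
where a term with infinite expectation counts as $-\infty$. For $|\alpha|\le1$ the expectations in these suprema are at most one, by Jensen's inequality. Letting $\alpha\to0$ gives $I_0,I_1\ge0$, so $\alpha=0$ may be included in both.

\begin{thm}[{\cite[Thm.~3]{zmp}}]
\label{thm:main}
A tuple $(a,b,\eta)\in[0,\infty)^2\times[0,1]$ belongs to $\mathcal{R}$ if and only if, for some $t\in[-d_0,d_1]$,
\begin{equation}
\label{eq:region}
a\le\min\{\eta d_1,\,I_0(t)\},\qquad b\le I_1(t).
\end{equation}
\end{thm}

In the notation of \cite{zmp}, $a=\Delta_\mathrm{FA}$, $b=\Delta_\mathrm{M}$ and $t=d_1-\nu(d_0+d_1)$ with $0\le\nu\le1$. The next two subsections are illustrations and are not used in the proof.

\subsection{Case Study: A Gaussian Mean Shift}

Take $p_0=\mathcal{N}(0,1)$ and $p_1=\mathcal{N}(\mu,1)$, so that $d_0=d_1=d=\mu^2/2$. For $t=(2s-1)d$ with $0\le s\le1$, one finds $I_0(t)=s^2d$ and $I_1(t)=(1-s)^2d$. With $x=a/d$ and $y=b/d$, the region is
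\[
x\le\eta,\qquad \sqrt{x}+\sqrt{y}\le1 .
\]

The idea of the converse is visible here. Feed the rule samples from $q=\mathcal{N}(s\mu,1)$, which lies at divergence $s^2d$ from $p_0$ and $(1-s)^2d$ from $p_1$. At least one of the two decisions is not rare under $q$, and this forces $x\le s^2$ or $y\le(1-s)^2$. For $s=(1+x-y)/2$ we have $s^2-x=(1-s)^2-y$, so both inequalities hold.

\subsection{The Two Corner Points}

Taking $\alpha=-1$ gives $I_1(-d_0)\ge d_0$, so $(0,d_0,0)\in\mathcal{R}$. Thus the Stein-Chernoff exponent is compatible with vanishing normalized delay. Taking $\alpha=1$ gives $I_0(d_1)\ge d_1$, so $(\eta d_1,0,\eta)\in\mathcal{R}$. In \cite{zmp} these two corners are treated separately before the general case. Here they are consequences of it.

\subsection{A Change of Measure}
\label{sub:lemma}

For a density $q$, let $Q$ denote probability when the samples are i.i.d.\ from $q$.

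\begin{lem}
\label{lem:com}
Let $j\in\{0,1\}$ and $0<\theta\le1$, and let $A_N$ be an event determined by the first $\lfloor\theta N\rfloor$ samples. If $Q[A_N]$ does not tend to zero, then
\[
\liminf_{N\to\infty}\frac{-\log P_j[A_N]}{N}\le\theta\,D(q\|p_j).
\]
\end{lem}

{\it Proof:} We may assume $D(q\|p_j)<\infty$. Fix $r>D(q\|p_j)$, put $n=\lfloor\theta N\rfloor$, and let $G_N$ be the event that $\prod_{i\le n}q(X_i)\le e^{nr}\prod_{i\le n}p_j(X_i)$. Integrating this inequality over $A_N\cap G_N$ gives
\[
Q[A_N]\le e^{nr}P_j[A_N]+Q[G_N^c].
\]
The last term tends to zero, by the weak law of large numbers for $\log(q/p_j)$ under $Q$. Hence, for some $c>0$, we have $P_j[A_N]\ge c\,e^{-\theta rN}$ for infinitely many $N$. Now let $r\downarrow D(q\|p_j)$. $\Box$

\subsection{Proof of Theorem \ref{thm:main}}
\label{sub:proof}

{\it Proof of the Converse Part:} We first show that every $(a,b,\eta)\in\mathcal{R}$ satisfies
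\begin{enumerate}
\item[(i)] $b\le d_0$;
\item[(ii)] $a\le\eta d_1$;
\item[(iii)] for every $q$, $a\le D(q\|p_0)$ or $b\le D(q\|p_1)$.
\end{enumerate}
These conditions define a closed set, so we may assume that the tuple is achieved by a nondegenerate sequence. Each condition then follows from Lemma~\ref{lem:com}, with $\theta=1$ unless stated otherwise.

For (i), take $q=p_0$, $j=1$ and $A_N=B_N^c$. Here $Q[A_N]=1-\PFA\not\to0$.

For (ii), take $q=p_1$ and $j=0$. If $\eta=1$, use $A_N=B_N$, for which $Q[A_N]=1-\PM\not\to0$. If $\eta<1$, fix $\theta\in(\eta,1)$ and use $A_N=\{\tau_N\le\theta N\}\subseteq B_N$. Markov's inequality gives $\liminf Q[A_N]\ge1-\eta/\theta>0$. Hence $a\le\theta d_1$, and we let $\theta\downarrow\eta$.

For (iii), note that $Q[B_N]$ and $Q[B_N^c]$ cannot both tend to zero. Use $A_N=B_N$ with $j=0$, or $A_N=B_N^c$ with $j=1$, accordingly.

Now put $t=a-b$, which lies in $[-d_0,d_1]$ by (i) and (ii). The function
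\[
g(s)=\E_0\bigl[(Y-t)e^{sY}\bigr],\qquad 0\le s\le1,
\]
is continuous, since the integrand is dominated by the $P_0$-integrable function $|Y-t|(1+e^Y)$. Also $g(0)=-d_0-t\le0$ and $g(1)=d_1-t\ge0$, so $g(s)=0$ for some $s\in[0,1]$. For this $s$, let
\[
q=\frac{p_0e^{sY}}{Z},\qquad Z=\E_0[e^{sY}]=\E_1[e^{(s-1)Y}].
\]
Then $Y$ has mean $t$ under $q$, and therefore
\begin{align*}
D(q\|p_0)&=st-\log Z\le I_0(t),\\
D(q\|p_1)&=(s-1)t-\log Z\le I_1(t).
\end{align*}
The two divergences differ by $t=a-b$, that is,
\[
D(q\|p_0)-a=D(q\|p_1)-b.
\]
By (iii) this common value is nonnegative. Hence $a\le I_0(t)$ and $b\le I_1(t)$, which with (ii) is (\ref{eq:region}).

{\it Proof of the Achievability Part:} Fix $0<\theta<1$, $0<\gamma<d_1$ and $-d_0<u<d_1$. Put $M=\lceil\theta N\rceil$, which is less than $N$ for large $N$. Stop at time $M$ and announce $\mathcal{H}_1$ if $S_M\ge\gamma M$. Otherwise wait until time $N$, and announce $\mathcal{H}_1$ exactly when $S_N\ge uN$. Then
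\begin{align*}
\PFA&\le P_0[S_M\ge\gamma M]+P_0[S_N\ge uN],\\
\PM&\le P_1[S_N<uN],\\
T&\le M+N\,P_1[S_M<\gamma M].
\end{align*}
All four probabilities on the right tend to zero by the weak law of large numbers. So both errors vanish and $\limsup T/N\le\theta$. Markov's inequality, applied to $e^{S_M}$ and to $e^{\alpha S_N}$, bounds the first three probabilities and gives
\[
\PFA\le e^{-\theta\gamma N}+e^{-NI_0(u)},\qquad \PM\le e^{-NI_1(u)}.
\]
If $(a,b,\eta)$ and $t$ satisfy (\ref{eq:region}), these rules thus achieve
\[
\bigl(\min\{a,\theta\gamma,I_0(u)\},\ \min\{b,I_1(u)\},\ \theta\bigr).
\]
As suprema of affine functions, $I_0$ and $I_1$ are lower semicontinuous. The last tuple therefore converges to $(a,b,\eta)$ as $(\theta,\gamma,u)\to(\eta,d_1,t)$, and $(a,b,\eta)\in\mathcal{R}$. $\Box$

{\it Discussion:} The converse assumed only that neither error probability tends to one, while the rules just constructed drive both to zero. So $\mathcal{R}$ is unchanged if one requires vanishing errors, or errors below any fixed levels in $(0,1)$.

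If degenerate sequences are admitted too, the region becomes exactly
\[
\mathcal{R}\ \cup\ \{a=0\}\ \cup\ \{b=0,\ \eta=1\}.
\]
Indeed, announcing $\mathcal{H}_1$ at the first sample achieves every $(0,b,\eta)$, and always announcing $\mathcal{H}_0$ achieves every $(a,0,1)$. Conversely, $\PFA\to1$ forces $a=0$, while $\PM\to1$ forces $b=0$ and, since $T\ge N\PM$, also $\eta=1$. The two added sets are closed. Each contains tuples that violate (i) or (ii), and hence (\ref{eq:region}), which is why the exclusion is needed.

\section{Conclusion}
\label{sec:conc}

We have derived the ODR performance region of \cite{zmp} from one change of measure, used under $p_0$, under $p_1$ and under a single tilted distribution. The delay constraint and the FSS constraint are instances of the same inequality, applied at an early time and at the deadline.

The argument is first order, because the weak law of large numbers supplies no rate. Under a variance assumption one could use the central limit theorem in Lemma~\ref{lem:com} instead. We have not examined whether the resulting second-order bounds are tight for ODRs.

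\end{document}
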